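\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\Vol{\mathrm{Vol}}
\def\vol{\mathrm{vol}}
\def\tr{\operatorname{tr}}
\def\Div{\operatorname{div}}
\def\e{\varepsilon}
\def\a{\alpha}
\def\b{\beta}
\def\R{\mathbb{R}}
\def\N{\mathcal{N}}
\def\B{\mathcal{B}}

\begin{document}

\title[Uniqueness under a scalar curvature lower bound]
{Uniqueness of Ricci flow from singular data under a scalar curvature lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a Ricci flow on a closed manifold is determined by its initial metric space, provided that its volume converges to the Hausdorff measure and its scalar curvature has a time-integrable lower bound. The initial space may be singular: it only has to be bi-Lipschitz to a smooth manifold, with a dimensional constant close to one. We assume no upper curvature bound, no lower Ricci bound and no non-collapsing. The scaling invariant estimate $|\Rm|\leq Ct^{-1}$ is a conclusion. In the compact case, this removes these assumptions from Flower's uniqueness theorem for Reifenberg Alexandrov spaces. The gauge is built from the linear heat equation and controlled through volume and the pointed Nash entropy.
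\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$, $n\geq 2$, be a smooth connected manifold. A family of metrics $g(t)$ on $M$ is a Ricci flow if
\begin{equation}
\partial_t g(t)=-2\Ric(g(t)).
\end{equation}
When the flow is used to smooth a singular space, it is defined only for $t\in(0,T]$, and the space is recovered as the limit of the distances $d_{g(t)}$. We study whether this limit determines the flow.

For smooth initial data which are attained smoothly, uniqueness on closed manifolds is due to Hamilton \cite{Hamilton} and DeTurck \cite{DeTurck}. For complete flows, it was proved by Chen-Zhu \cite{ChenZhu} and Kotschwar \cite{Kotschwar} when the curvature is bounded, and by Lee \cite{Lee} under the scaling invariant estimate
\begin{equation}\label{eqn:alpha}
|\Rm(g(t))|\leq \a t^{-1}.
\end{equation}
Huang-Peng \cite{HuangPeng} have since obtained uniqueness theorems with no curvature assumption at positive times.

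Less is known for metric initial data. On surfaces there are the theorems of Richard \cite{Richard} and Topping-Yin \cite{ToppingYin}. An example of Topping-Yin, studied in \cite{LeeTopping}, shows that a flow whose distances converge to those of a smooth metric need not be smooth up to $t=0$. Smoothness does hold under \eqref{eqn:alpha} and a lower Ricci bound by Deruelle-Schulze-Simon \cite{DSS}, and under a lower $\mathrm{IC}_1$ bound by Lee-Topping \cite{LeeTopping}. For singular data in higher dimensions, Flower \cite{Flower} adapted Lee's method to prove uniqueness from Reifenberg spaces, assuming that both flows satisfy \eqref{eqn:alpha}, $\mathrm{inj}\geq\sqrt{t/\a}$ and $\sec\geq -1$. Flower-Lee-Schulze \cite{FLS} allowed arbitrary singularities when both flows satisfy \eqref{eqn:alpha} and $\sec\geq0$.

In dimensions $n\geq 4$, lower bounds on the sectional or Ricci curvature are not preserved by the flow. Nor are they available for the flows from rough metrics in \cite{Simon,KochLamm,BG}, whose uniqueness theory presupposes a gauge in which the metric tensors are uniformly close. A lower bound on the scalar curvature $R$, on the other hand, is always preserved. We therefore work in the following class.

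\begin{defn}\label{def:adm}
Let $(X,d)$ be a compact metric space and $\psi:M\to X$ a homeomorphism. A smooth Ricci flow $g(t)$ on $M\times(0,T]$ is an \emph{admissible flow from $X$ via $\psi$} if
\begin{enumerate}
\item[(A)] $d(\psi(x),\psi(y))\leq d_{g(t)}(x,y)+\delta(t)$ for all $x,y\in M$, where $\delta(t)\to0$ as $t\to0$;
\item[(B)] $\liminf_{t\to0}\Vol(M,g(t))\leq \mathcal{H}^n_d(X)$;
\item[(C)] $\kappa(t):=\max\{0,-\min_M R(g(t))\}$ is integrable on $(0,T]$.
\end{enumerate}
We say that $X$ is \emph{$\e$-smooth} if it is isometric to $(N,d)$, where $(N^n,h)$ is a closed connected smooth Riemannian manifold and
\begin{equation}\label{eqn:bilip}
d_h\leq d\leq (1+\e)d_h.
\end{equation}
\end{defn}

Conditions (A) and (B) are modelled on the ``volume above, distance below'' convergence of Allen-Perales-Sormani \cite{APS}. Condition (C) holds in particular if $R$ is bounded from below. Continuous Riemannian metrics on closed manifolds are $\e$-smooth for every $\e>0$, and so are the compact spaces in \cite{Flower}. For fixed $\e$, the class also contains spaces with cone points and edges of small deficit. Our main result is the following.

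\begin{thm}\label{thm:unique}
There is $\e_n>0$ such that the following holds. Let $X$ be an $\e_n$-smooth space of dimension $n$. Suppose that $(M,g(t))$ and $(\tilde M,\tilde g(t))$, $t\in(0,T]$, are admissible flows from $X$ via $\psi$ and $\tilde\psi$. Then $\Theta:=\tilde\psi^{-1}\circ\psi$ is a smooth diffeomorphism and $g(t)=\Theta^*\tilde g(t)$ for all $t\in(0,T]$.
\end{thm}

Definition~\ref{def:adm} says nothing about small scales. A priori, $g(t)$ might contain thin necks or collapsed regions of arbitrarily large curvature. The main step is to rule this out.

\begin{thm}\label{thm:estimate}
For every $\sigma>0$ there is $\e=\e(n,\sigma)>0$ such that the following holds. Suppose that $(N,h,d)$ satisfies \eqref{eqn:bilip} and that $g(t)$ is an admissible flow from $(N,d)$ via $\psi$. Then for all small $t$ there are diffeomorphisms $\Phi_t:M\to N$ such that
\begin{enumerate}
\item[(i)] $|\Rm(g(t))|\leq C_nt^{-1}$;
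\item[(ii)] $|(\Phi_t)_*g(t)-h|_h\leq\sigma$ and $d_h(\Phi_t,\psi)\leq C_n\sqrt t$;
\item[(iii)] $(\Phi_t)_*g(t)\to g_0$ in $L^2(N,h)$ as $t\to0$, where $g_0$ is a measurable Riemannian metric on $N$ which is determined by $d$.
\end{enumerate}
\end{thm}

Under a lower Ricci bound, (B) and (C) are automatic.

\begin{cor}\label{cor:Ricci}
Let $g(t)$ and $\tilde g(t)$, $t\in(0,T]$, be Ricci flows on a closed manifold $M$, with Ricci curvature bounded from below. Suppose that $d_{g(t)}$ and $d_{\tilde g(t)}$ converge uniformly to the same distance $d$, which induces the topology of $M$. If $(M,d)$ is $\e_n$-smooth, then $g(t)\equiv\tilde g(t)$.
\end{cor}

Theorem~\ref{thm:unique} also gives strong uniqueness statements, in which a known solution is compared with an arbitrary admissible one.

\begin{cor}\label{cor:strong}
\begin{enumerate}
\item[(a)] Let $X$ be a compact $n$-dimensional Gromov-Hausdorff limit of closed connected $n$-manifolds with $\sec\geq-1$, all of whose tangent cones are $\R^n$. Then the conclusion of Theorem~\ref{thm:unique} holds for $X$. If the complex sectional curvatures of these manifolds are uniformly bounded from below, then the flow of Simon-Topping \cite{SimonTopping} and Lai \cite{Lai} is the only admissible flow from $X$.
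\item[(b)] If $g_0$ is a smooth metric on a closed manifold $M$, then every admissible flow from $(M,d_{g_0})$ via the identity extends smoothly to $t=0$ with $g(0)=g_0$.
\end{enumerate}
\end{cor}

These results fall short of a full solution of the uniqueness problem in two respects. We only treat closed manifolds, and we do not cover cone singularities with a large deficit. In particular, Theorem~\ref{thm:unique} contains the compact case of the uniqueness theorem in \cite{Flower}, but not the theorems of \cite{Lee,FLS}.

We now describe the proof. In \cite{Lee,Flower} the gauge is the Ricci-harmonic map heat flow, whose construction uses \eqref{eqn:alpha}. We instead embed $N$ in $\R^m$ and evolve $\psi$ by the linear heat equation along $g(t)$, for which the gradient estimate involves no curvature. This gives surjective maps $\Phi_t:M\to N$ which are almost $1$-Lipschitz. Two ideas here come from \cite{FLS}, which builds on \cite{BamlerBrendle}: smoothing an additively Lipschitz map by a heat flow, and playing a Lipschitz bound against volume. In \cite{FLS} the curvature assumptions yield such maps in both directions. We have only one direction, and we use (C) to show that $\Phi_t$ loses almost no volume on any ball of radius $\sqrt t$. A parabolic counterpart of Colding's volume convergence \cite{Colding} then shows that the pointed Nash entropy is almost zero at one point, and that it omits an interval of values. As $M$ is connected, it is almost zero everywhere, and the $\e$-regularity theorem of Hein-Naber \cite{HeinNaber} and Bamler \cite{Bamler} applies.

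Section~\ref{sec:pre} contains the estimates that we need for the heat equation, the entropy and the Ricci-DeTurck flow. In Section~\ref{sec:gauge}, we construct $\Phi_t$ and prove Theorem~\ref{thm:estimate}. Theorem~\ref{thm:unique} and the corollaries are proved in Section~\ref{sec:unique}.

\section{Preliminary estimates}\label{sec:pre}

Throughout, $C_n$ and $c_n$ are positive dimensional constants which may change from line to line. In this section, $g(t)$, $t\in(0,T]$, is a Ricci flow on a closed connected manifold which satisfies (C). We write $K(t):=\int_0^t\kappa$. By the maximum principle $\kappa$ is non-increasing, so
\begin{equation}\label{eqn:kappa}
t\kappa(t)\leq K(t)\to0\quad\text{as }t\to0.
\end{equation}

\subsection{The heat equation along Ricci flow}

For $0<s<t$, let $P_{s,t}\varphi$ be the value at time $t$ of the solution of $(\partial_t-\Delta_{g(t)})u=0$ with $u(s)=\varphi$. Then
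$$P_{s,t}\varphi(x)=\int_M\varphi\,d\nu_{x,t;s},\qquad d\nu_{x,t;s}=H(x,t;\cdot,s)\,d\vol_{g(s)},$$
where $H>0$ is the heat kernel and $\nu_{x,t;s}$ is a probability measure.

\begin{lma}\label{lma:heat}
Let $\varphi$ be continuous and $u(t)=P_{s,t}\varphi$.
\begin{enumerate}
\item[(i)] If $\varphi$ is $L$-Lipschitz for $g(s)$, then $|\nabla u|\leq L$ and, for all $\lambda\in\R$,
$$P_{s,t}(e^{\lambda\varphi})\leq e^{\lambda u+\lambda^2L^2(t-s)}.$$
\item[(ii)] $2(t-s)|\nabla u|^2\leq P_{s,t}(\varphi^2)$.
\item[(iii)] If $\varphi\geq0$, then $\int_M u\,d\vol_{g(t)}\leq e^{K(t)}\int_M\varphi\,d\vol_{g(s)}$.
\item[(iv)] If $\varphi$ is $L$-Lipschitz and \eqref{eqn:alpha} holds on $[s,t]$, then $$|\nabla^2u|\leq C(n,\a)L(t-s)^{-1/2}.$$
\end{enumerate}
\end{lma}

\begin{proof}
By approximation we may take $\varphi$ smooth. Along the Ricci flow,
$$(\partial_t-\Delta)|\nabla u|^2=-2|\nabla^2u|^2,\qquad (\partial_t-\Delta)|\nabla^2u|^2\leq C_n|\Rm||\nabla^2u|^2.$$
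Hence $|\nabla u|\leq L$ in (i), and then $e^{\lambda u+\lambda^2L^2(t-s)}$ is a supersolution. For (ii) and (iv), use the subsolutions $u^2+2(t-s)|\nabla u|^2$ and $(t-s)|\nabla^2u|^2+(1+C_n\a)|\nabla u|^2$. Part (iii) follows from $\frac{d}{dt}\int u\,d\vol=-\int Ru\,d\vol$.
\end{proof}

\subsection{Pointed Nash entropy}

We only use the entropy at the scale $\tau=t/2$. Given $(x,t)$, put $w=H(x,t;\cdot,\tau)$ and $\nu=\nu_{x,t;\tau}$, and define
$$\N(x,t):=-\int_M\log w\,d\nu-\frac n2\log(4\pi e\tau).$$
This is a continuous, scaling invariant function. We need the following results of Bamler.

\begin{prop}[\cite{Bamler}]\label{prop:Bamler}
There is $\eta_n\in(0,1)$ such that the following hold whenever $\tau\kappa(\tau)\leq1$.
\begin{enumerate}
\item[(a)] $\tau\int_M|\nabla\log w|^2d\nu\leq \frac n2+\tau\kappa(\tau)$, and $\mathrm{Var}_\nu(\log w)\leq n+2$.
\item[(b)] $w\leq C_n\tau^{-n/2}e^{-\N(x,t)}$.
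\item[(c)] If $\N(x,t)\geq-\eta_n$, then $|\Rm|(x,t)\leq C_nt^{-1}$.
\item[(d)] If $r^2\leq\tau$ and $R\leq r^{-2}$ on $M\times[t-r^2,t]$, then $$\Vol_{g(t)}B_{g(t)}(x,r)\geq c_ne^{\N(x,t)}r^n.$$
\end{enumerate}
\end{prop}

These are Proposition 5.13 and Theorems 7.1, 10.2 and 6.1 of \cite{Bamler}. In (d) we have also used that the Nash entropy is non-increasing in the scale.

\subsection{Entropy and almost isometric maps}

The next lemma is static. It bounds the entropy of a density which is mostly carried by a set on which some Lipschitz map to $\R^n$ is almost an isometry. Nothing is assumed about the geometry elsewhere.

\begin{lma}\label{lma:entropy}
Given $A,\eta>0$, the following holds for all $0<\b\leq\b_0(n,A,\eta)$. Let $(M^n,g)$ be closed, and let $d\nu=w\,d\vol_g$ be a probability measure with $w>0$ smooth. Let $W\subset M$ be open and orientable, let $F:W\to B(0,\b^{-1})\subset\R^n$ be smooth and proper, and let $G\subset W$ be a Borel set. Suppose that
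\begin{enumerate}
\item the operator norm of $dF$ is at most $1+\b$ on $W$;
\item $|\det dF|(x)\geq1-\b$ and $F^{-1}(F(x))=\{x\}$ for all $x\in G$;
\item $\nu(G)\geq1-\b$ and $\int_G|F|^2d\nu\leq A$;
\item $\int_M|\nabla\log w|^2d\nu\leq\frac n2+\b$ and $\mathrm{Var}_\nu(\log w)\leq A$.
\end{enumerate}
Then $\int_M\log w\,d\nu\leq-\frac n2\log(4\pi e)+\eta$.
\end{lma}

\begin{proof}
Suppose that there is a sequence of counterexamples with $\b_j\to0$. Orient $W_j$. For regular values $y$ of $F_j$, set
$$\omega_j(y):=\sum_{x\in F_j^{-1}(y)}\mathrm{sign}(\det dF_j(x))\,w_j(x),$$
and put $\omega_j=0$ elsewhere on $\R^n$. By (2), $|\omega_j|\circ F_j=w_j$ on $G_j$. By (1), (3) and the area formula,
\begin{equation}\label{eqn:tight}
\begin{gathered}
\int_{\R^n\setminus F_j(G_j)}|\omega_j|\to0,\qquad\int_{F_j(G_j)}|\omega_j|\to1,\\
\int_{F_j(G_j)}|y|^2|\omega_j|\leq(1+\b_j)^nA.
\end{gathered}
\end{equation}

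Let $Y$ be a smooth vector field with compact support in $B(0,\b_j^{-1})$. As $F_j$ is proper, the form $F_j^*(\iota_Ydy)$ has compact support in $W_j$. Stokes' Theorem gives
$$\int_{\R^n}\omega_j\Div Y=\int_{W_j}w_j\,dF_j^*(\iota_Ydy)=-\int_{W_j}dw_j\wedge F_j^*(\iota_Ydy).$$
By (1), (4) and the Cauchy-Schwarz inequality,
\begin{equation}\label{eqn:BV}
\Big|\int_{\R^n}\omega_j\Div Y\Big|^2\leq(1+\b_j)^{2n-2}\Big(\frac n2+\b_j\Big)\int_{W_j}|Y\circ F_j|^2d\nu_j.
\end{equation}
So $\omega_j$ is bounded in $BV$ on every fixed ball for large $j$. By \eqref{eqn:tight}, a subsequence converges to some $\omega$ in $L^1(\R^n)$ and almost everywhere, and $u:=|\omega|$ has integral one. Since $|\det dF_j|\to1$ uniformly on $G_j$, we get
\begin{equation}\label{eqn:law}
\int_{G_j}\chi(F_j,w_j)\,d\nu_j\to\int_{\R^n}\chi(y,u(y))\,u(y)\,dy
\end{equation}
for every bounded continuous function $\chi$ on $\R^n\times[0,\infty)$.

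Taking $\chi=|Y(y)|^2$, we can pass to the limit in \eqref{eqn:BV} and obtain $|\int\omega\Div Y|^2\leq\frac n2\int|Y|^2u$. By the Riesz representation theorem, $\nabla\omega=uZ$ for a vector field $Z$ with $\int|Z|^2u\leq\frac n2$. Hence $\sqrt u\in W^{1,2}(\R^n)$ and $4\int|\nabla\sqrt u|^2\leq\frac n2$. The Euclidean logarithmic Sobolev inequality now gives
\begin{equation}\label{eqn:LSI}
\int u\log u\leq4\int|\nabla\sqrt u|^2-n-\frac n2\log(4\pi)\leq-\frac n2\log(4\pi e).
\end{equation}

By \eqref{eqn:law}, the law of $\log w_j$ under $\nu_j$ converges weakly to the law of $\log u$ under $u\,dy$, which is a probability measure on $\R$. These laws are tight and have bounded variances, so their means are bounded by Chebyshev's inequality. Thus their second moments are bounded, and therefore $\int\log w_j\,d\nu_j\to\int u\log u$. In view of \eqref{eqn:LSI}, this contradicts the choice of the sequence.
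\end{proof}

\subsection{Ricci-DeTurck flow near a fixed metric}

Let $(N,h)$ be closed. In this subsection, norms and derivatives refer to $h$, and $\Lambda,\Lambda_k$ are constants which may depend on $h$. The Ricci-DeTurck flow with background $h$ is
$$\partial_tG=-2\Ric(G)+\mathcal L_VG,\qquad V^k=G^{ij}\big(\Gamma_{ij}^k(G)-\Gamma_{ij}^k(h)\big).$$
It has the form
\begin{equation}\label{eqn:RDF}
\partial_tG=G^{ab}\nabla_a\nabla_bG+G^{-1}*G^{-1}*\nabla G*\nabla G+G^{-1}*G*\Rm(h).
\end{equation}

\begin{prop}[Simon \cite{Simon}]\label{prop:Simon}
For every $\theta>0$ there are $\sigma(n,\theta)>0$ and $S(h,\theta)>0$ such that the following holds. Every smooth metric $G(0)$ with $|G(0)-h|\leq\sigma$ extends to a smooth solution of \eqref{eqn:RDF} on $[0,S]$ with $|G-h|\leq\theta$ and $|\nabla^kG|\leq\Lambda_kt^{-k/2}$ for all $k\geq1$.
\end{prop}

We also need $L^2$ stability. The weight in the proof is the one used in \cite[Lemma 6.1]{DSS} and \cite[Lemma 11.1]{LammSimon}.

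\begin{lma}\label{lma:L2}
There is $\theta_n>0$ such that any two smooth solutions $G_1,G_2$ of \eqref{eqn:RDF} on $N\times[0,S]$ with $|G_j-h|\leq\theta_n$ satisfy
$$\|G_1(t)-G_2(t)\|_{L^2}^2\leq2e^{\Lambda t}\|G_1(0)-G_2(0)\|_{L^2}^2.$$
\end{lma}

\begin{proof}
Write $\theta=\theta_n$ and
$$v=G_1-G_2,\qquad q=|G_1-h|^2+|G_2-h|^2,\qquad D^2=|\nabla G_1|^2+|\nabla G_2|^2.$$
We put \eqref{eqn:RDF} in divergence form, using
$$G^{ab}\nabla_a\nabla_bG=\Delta G+\nabla_a\big((G^{ab}-h^{ab})\nabla_bG\big)-\nabla_aG^{ab}\,\nabla_bG.$$
For small $\theta$ this yields
$$\partial_tv=\Delta v+\Div X+Y,\qquad\partial_tq\leq\Div X'-D^2+\Lambda,$$
where
\begin{gather*}
|X|\leq C_n(\theta|\nabla v|+|v|D),\qquad|Y|\leq C_n(|\nabla v|D+|v|D^2)+\Lambda|v|,\\
|X'|+|\nabla q|\leq C_n\theta D.
\end{gather*}
Let $\zeta=1+\theta^{-1}q$, so that $1\leq\zeta\leq2$ and $|\nabla\zeta|\leq C_nD$. Integrating by parts,
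\begin{equation*}
\begin{split}
\frac{d}{dt}\int_N\zeta|v|^2\leq\int_N\Big(&-(2-C_n\theta)|\nabla v|^2+C_n|v||\nabla v|D\\
&+(C_n-\theta^{-1})|v|^2D^2+\Lambda\theta^{-1}|v|^2\Big).
\end{split}
\end{equation*}
The constants $C_n$ do not depend on $\theta$. So if $\theta$ is small, the sum of the first three terms is non-positive, and Gronwall's inequality completes the proof.
\end{proof}

\section{Existence of an almost isometric gauge}\label{sec:gauge}

In this section we prove Theorem~\ref{thm:estimate}. Let $(N,h,d)$ satisfy \eqref{eqn:bilip} with $0<\e\leq\frac14$, and let $g(t)$ be an admissible flow via $\psi:M\to N$. By Nash's theorem we regard $(N,h)$ as a submanifold of $\R^m$, where $m=m(n)$. Then $|y-z|\leq d_h(y,z)\leq d(y,z)$ on $N$. Let $\pi$ be the nearest point projection onto $N$, defined on a tubular neighbourhood.

We write $\Lambda$ for constants which depend on the embedded manifold $N$. The phrase ``for small $t$'' refers to a threshold which may depend on $N$, $\e$ and the flow, but not on points of $M$ or $N$. The norm $|dF|$ of a differential is the operator norm.

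\subsection{Construction of the maps}

\begin{lma}\label{lma:Q}
There are probability measures $\mu_{x,t}$ on $N$ such that, for every $\varphi\in C^0(N)$, the function $Q_t\varphi(x):=\int_N\varphi\,d\mu_{x,t}$ solves the heat equation on $M\times(0,T]$ and
\begin{equation}\label{eqn:Q-grad}
2t|\nabla Q_t\varphi|^2\leq Q_t(\varphi^2),\qquad|\nabla Q_t\varphi|\leq\mathrm{Lip}_d(\varphi).
\end{equation}
The barycenter $U_t(x):=\int_Ny\,d\mu_{x,t}(y)\in\R^m$ satisfies $|dU_t|\leq1$ and
\begin{equation}\label{eqn:moments}
\int_N|y-U_t(x)|^kd\mu_{x,t}(y)\leq C_nt^{k/2}\quad\text{for }k=2,4.
\end{equation}
For small $t$, the map $\Phi_t:=\pi\circ U_t$ is defined and homotopic to $\psi$, and
\begin{equation}\label{eqn:Phi}
|\Phi_t-U_t|\leq C_n\sqrt t,\qquad|d\Phi_t|\leq1+\Lambda\sqrt t.
\end{equation}
\end{lma}

\begin{proof}
Choose $t_i\to0$. The solutions $P_{t_i,t}(\varphi\circ\psi)$ are bounded by $\sup|\varphi|$. We use interior estimates and a diagonal argument over a countable dense subset of $C^0(N)$. After passing to a subsequence, they converge in $C^\infty_{loc}(M\times(0,T])$ for every $\varphi$. At each $(x,t)$, the limit $Q_t\varphi(x)$ is a positive linear functional of $\varphi$ with $Q_t1=1$. This defines $\mu_{x,t}$. The first inequality in \eqref{eqn:Q-grad} follows from Lemma~\ref{lma:heat}(ii).

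If $\varphi$ is $L$-Lipschitz for $d$, put
\begin{equation}\label{eqn:McShane}
\varphi_i(x):=\inf_{z\in M}\big\{\varphi(\psi(z))+L\,d_{g(t_i)}(x,z)\big\}.
\end{equation}
This function is $L$-Lipschitz for $g(t_i)$, and $|\varphi_i-\varphi\circ\psi|\leq L\delta(t_i)$ by (A). Hence $P_{t_i,t}\varphi_i\to Q_t\varphi$. Lemma~\ref{lma:heat}(i) gives $|\nabla Q_t\varphi|\leq L$ and
$$\int_Ne^{\lambda(\varphi-Q_t\varphi(x))}d\mu_{x,t}\leq e^{\lambda^2L^2t}.$$
Applied to linear functions on $\R^m$, with $\lambda=\pm t^{-1/2}$, this proves $|dU_t|\leq1$ and \eqref{eqn:moments}.

Since $\mu_{x,t}$ is supported on $N$, \eqref{eqn:moments} implies $\mathrm{dist}(U_t,N)\leq C_n\sqrt t$. At a point $z$ near $N$, the differential $d\pi$ differs from the orthogonal projection onto $T_{\pi(z)}N$ by at most $\Lambda\,\mathrm{dist}(z,N)$. This gives \eqref{eqn:Phi}.

The same argument shows that $\mathrm{dist}(P_{t_i,s}\psi,N)\leq C_n(\sqrt s+\delta(t_i))$. So for small $t$ and large $i$, the maps $\pi\circ P_{t_i,s}\psi$, $s\in[t_i,t]$, form a homotopy from $\psi$ to a map which is uniformly close, and hence homotopic, to $\Phi_t$.
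\end{proof}

As $\Phi_t$ is homotopic to a homeomorphism, it is surjective and pulls back the first Stiefel-Whitney class of $N$ to that of $M$. In particular, the preimage of a small ball is orientable. Since $U_t$ solves the heat equation, the chain rule gives
\begin{equation}\label{eqn:chain}
\big|(\partial_t-\Delta_{g(t)})(\varphi\circ\Phi_t)+\tr_{g(t)}\Phi_t^*\nabla_h^2\varphi\big|\leq\Lambda\,|\nabla_h\varphi|\circ\Phi_t
\end{equation}
for $\varphi\in C^2(N)$. Thus $\Phi_t$ solves the harmonic map heat flow up to a bounded error. We denote its Jacobian with respect to $g(t)$ and $h$, and the image of the volume measure, by
$$J_t:=|\det d\Phi_t|,\qquad m_t:=(\Phi_t)_*\vol_{g(t)}.$$

\subsection{Volume at time zero}

By Kirchheim's differentiability theorem and area formula \cite{Kirchheim}, for almost every $p\in N$ there is a norm $\|\cdot\|_p$ on $T_pN$ such that
\begin{equation}\label{eqn:Kirchheim}
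d(\exp_pv,\exp_pv')=\|v-v'\|_p+o(|v|+|v'|).
\end{equation}
Moreover, $\mathcal H^n_d=\rho\,\vol_h$, where $\rho(p)$ is the volume of $\{|v|\leq1\}$ divided by the volume of $\{\|v\|_p\leq1\}$. By \eqref{eqn:bilip}, we have $|v|\leq\|v\|_p\leq(1+\e)|v|$ and $1\leq\rho\leq(1+\e)^n$.

Condition (B) concerns only the total volume. To localize it, we need the Lipschitz bound in its sharp form, with no loss in $\e$.

\begin{lma}\label{lma:time-zero}
If \eqref{eqn:Kirchheim} holds at $p$, then
\begin{equation}\label{eqn:sharp}
\limsup_{t\to0}\ \sup\big\{\|d\Phi_t(v)\|_p:\ v\in T_xM,\ \Phi_t(x)=p,\ |v|_{g(t)}\leq1\big\}\leq1.
\end{equation}
Furthermore, $m_t\to\rho\,\vol_h$ in total variation as $t\to0$.
\end{lma}

\begin{proof}
Let $\xi\in T_pN$ satisfy $\langle\xi,v\rangle\leq\|v\|_p$ for all $v$, and put $\ell(y)=\langle\xi,y-p\rangle$. Fix $\gamma>0$. By \eqref{eqn:Kirchheim} and $\exp_pv=p+v+O(|v|^2)$, there is $C_\gamma$, independent of $\xi$, such that
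$$\ell(y)-\ell(z)\leq d(y,z)+e(y)+e(z)\quad\text{for all }y,z\in N,$$
where $e(y):=\gamma|y-p|+C_\gamma|y-p|^2$. Then $\ell'(y):=\inf_z\{\ell(z)+e(z)+d(y,z)\}$ is $1$-Lipschitz for $d$, and $|\ell'-\ell|\leq e$. Suppose that $\Phi_t(x)=p$. We apply the second inequality in \eqref{eqn:Q-grad} to $\ell'$ and the first one to $\ell-\ell'$. With \eqref{eqn:moments} and \eqref{eqn:Phi}, this gives
$$|\nabla Q_t\ell|(x)\leq1+\Big(\frac1{2t}\int_Ne^2d\mu_{x,t}\Big)^{1/2}\leq1+C_n\gamma+C_nC_\gamma\sqrt t.$$
For a unit vector $v\in T_xM$, the number $\langle\xi,d\Phi_t(v)\rangle$ differs from $\langle\xi,dU_t(v)\rangle=d(Q_t\ell)(v)$ by at most $\Lambda\sqrt t$. Taking the supremum over $\xi$, and letting $t\to0$ and then $\gamma\to0$, we obtain \eqref{eqn:sharp}.

By the area formula, $m_t\geq\rho_t\vol_h$, where $\rho_t(p):=\sum_{x\in\Phi_t^{-1}(p)}J_t(x)^{-1}$ at regular values $p$. The sum is non-empty because $\Phi_t$ is surjective. By \eqref{eqn:sharp} and Sard's theorem, $\liminf\rho_t\geq\rho$ almost everywhere along any sequence $t\to0$. Hence $\int_N(\rho-\rho_t)_+\to0$ by dominated convergence. Finally, $e^{-K(t)}\Vol(M,g(t))$ is non-increasing, so the lower limit in (B) is a limit. Therefore
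$$\|m_t-\rho\,\vol_h\|\leq\Vol(M,g(t))-\mathcal H^n_d(N)+2\int_N(\rho-\rho_t)_+\,d\vol_h\leq o(1).\qedhere$$
\end{proof}

\subsection{Volume at the parabolic scale}

Fix a small $t$ and a point $p\in N$. Let $a=1+\Lambda\sqrt t$ be the constant in \eqref{eqn:Phi}, so that $|d\Phi_s|\leq a$ for all $s\leq t$. Define a weight on $N$ by
$$\varphi_p(y):=\exp\Big(-\sqrt{1+t^{-1}|y-p|^2}\Big).$$
For small $t$, it satisfies
\begin{equation}\label{eqn:weight}
\begin{gathered}
|\nabla_h\varphi_p|\leq t^{-1/2}\varphi_p,\qquad|\nabla_h^2\varphi_p|\leq C_nt^{-1}\varphi_p,\\
c_nt^{n/2}\leq I:=\int_N\varphi_p\,d\vol_h\leq C_nt^{n/2}.
\end{gathered}
\end{equation}
For $s\in(0,t]$, the measure $m_s-a^{-n}\vol_h$ is non-negative. We consider the weighted volume excess
$$E(s):=\int_N\varphi_p\,d(m_s-a^{-n}\vol_h).$$
By the area formula, it is the sum of two non-negative terms:
\begin{equation}\label{eqn:excess}
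\begin{split}
E(s)&=\int_M(\varphi_p\circ\Phi_s)(1-a^{-n}J_s)\,d\vol_{g(s)}\\
&\quad+a^{-n}\int_N\varphi_p(y)\big(\#\Phi_s^{-1}(y)-1\big)\,d\vol_h(y).
\end{split}
\end{equation}
It controls the size of the set
$$\B_s:=\big\{x\in M:\ J_s(x)\leq1-\sqrt\e\ \text{ or }\ \Phi_s^{-1}(\Phi_s(x))\neq\{x\}\big\}.$$

\begin{lma}\label{lma:excess}
For small $t$, all $p\in N$ and all $s\in(0,t]$, we have $E(s)\leq C_n\e t^{n/2}$ and
\begin{equation}\label{eqn:bad}
\int_{\B_s}\varphi_p\circ\Phi_s\,d\vol_{g(s)}\leq C_n\sqrt\e\,t^{n/2},\qquad\Vol_{g(s)}(\B_s)\leq C_n\sqrt\e\,\Vol(N,h).
\end{equation}
\end{lma}

\begin{proof}
By \eqref{eqn:chain}, \eqref{eqn:weight} and $R\geq-\kappa$,
$$E'(s)\leq-\int_M\tr_{g(s)}\Phi_s^*\nabla_h^2\varphi_p\,d\vol_{g(s)}+\big(\Lambda t^{-1/2}+\kappa(s)\big)\big(E(s)+I\big).$$
Write the singular values of $d\Phi_s$ as $a\lambda_1,\dots,a\lambda_n$ with $\lambda_k\in[0,1]$. Then $1-\lambda_k^2\leq2(1-\lambda_1\cdots\lambda_n)=2(1-a^{-n}J_s)$, and hence
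$$\big|\tr_{g(s)}\Phi_s^*\nabla_h^2\varphi_p-a^2(\Delta_h\varphi_p)\circ\Phi_s\big|\leq C_nt^{-1}(\varphi_p\circ\Phi_s)(1-a^{-n}J_s).$$
The integral of the right side is at most $C_nt^{-1}E(s)$. Since $\Delta_h\varphi_p$ has integral zero on $(N,h)$, we also have
$$\Big|\int_N\Delta_h\varphi_p\,dm_s\Big|=\Big|\int_N\Delta_h\varphi_p\,d(m_s-a^{-n}\vol_h)\Big|\leq C_nt^{-1}E(s).$$
Altogether,
$$E'(s)\leq C_nt^{-1}E(s)+\big(\Lambda t^{-1/2}+\kappa(s)\big)\big(E(s)+I\big)\quad\text{on }(0,t].$$
By Lemma~\ref{lma:time-zero}, $\lim_{s\to0}E(s)\leq((1+\e)^n-a^{-n})I$. For small $t$, Gronwall's inequality gives
$$E(s)\leq C_n\big(\e+\Lambda\sqrt t+K(t)\big)I\leq C_n\e t^{n/2}.$$

By \eqref{eqn:excess}, the set where $J_s\leq1-\sqrt\e$ contributes at most $\e^{-1/2}E(s)$ to the integral in \eqref{eqn:bad}. On the rest of $\B_s$, we have $J_s\geq\frac12$ and each fiber has at least two points. By the area formula and \eqref{eqn:excess}, this part contributes at most $4a^nE(s)$. This proves the first estimate in \eqref{eqn:bad}. The second follows by integrating over $p\in N$, using $\varphi_p(y)=\varphi_y(p)$ and \eqref{eqn:weight}.
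\end{proof}

\subsection{Scaling invariant estimates}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Let $t$ be small and $\tau=t/2$. By \eqref{eqn:kappa} we may assume that $\tau\kappa(\tau)\leq K(t)\leq\e$. For $x\in M$, write $\nu_x=\nu_{x,t;\tau}$. The coordinates of $U_\tau$ are $1$-Lipschitz and $U_t=P_{\tau,t}U_\tau$. So Lemma~\ref{lma:heat}(i) and \eqref{eqn:Phi} give
\begin{equation}\label{eqn:second}
\int_M|\Phi_\tau-\Phi_t(x)|^2d\nu_x\leq A_n\tau
\end{equation}
for a dimensional constant $A_n\geq n+2$. With $\eta_n$ from Proposition~\ref{prop:Bamler} and $\b_0$ from Lemma~\ref{lma:entropy}, we fix the dimensional constant
$$\b:=\min\big\{\b_0(n,4A_n,\eta_n),\,(8A_n)^{-1}\big\}.$$
From now on we assume $\sqrt\e\leq\b/2$.

\begin{claim}\label{claim:good}
For small $t$, if $\nu_x(\B_\tau)\leq\b/2$, then $\N(x,t)\geq-\eta_n$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $p=\Phi_t(x)$. We apply Lemma~\ref{lma:entropy} to the metric $\tau^{-1}g(\tau)$ and the measure $\nu_x$, with
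$$W=\Phi_\tau^{-1}\big(B_h(p,\b^{-1}\sqrt\tau)\big),\qquad F=\tau^{-1/2}\exp_p^{-1}\circ\,\Phi_\tau,\qquad G=W\setminus\B_\tau.$$
The set $W$ is orientable and $F$ is proper. As $t\to0$, the bi-Lipschitz constant of $\exp_p$ on this ball tends to $1$, uniformly in $p$. So conditions (1) and (2) follow from \eqref{eqn:Phi} and the definition of $\B_\tau$.

For small $t$ we have $|F|\leq2\tau^{-1/2}|\Phi_\tau-p|$ on $W$, and $|\Phi_\tau-p|\geq\frac12\b^{-1}\sqrt\tau$ outside $W$. By \eqref{eqn:second},
$$\int_G|F|^2d\nu_x\leq4A_n,\qquad\nu_x(M\setminus W)\leq4A_n\b^2\leq\b/2.$$
This gives (3). Condition (4) is Proposition~\ref{prop:Bamler}(a) after rescaling. The conclusion of Lemma~\ref{lma:entropy} is exactly $\N(x,t)\geq-\eta_n$.
\end{proof}

The set $\B_\tau$ has small volume, but a heat kernel could still concentrate on it. We exclude this using the connectedness of $M$.

\begin{claim}\label{claim:all}
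If $\e\leq\e(n)$ and $t$ is small, then $\N(x,t)\geq-\eta_n$ for all $x\in M$.
\end{claim}

\begin{proof}[Proof of Claim]
The set $Z=\{x\in M:\N(x,t)\geq-\eta_n\}$ is closed. Lemma~\ref{lma:heat}(iii) extends to non-negative Borel functions, so by \eqref{eqn:bad},
$$\int_M\nu_x(\B_\tau)\,d\vol_{g(t)}(x)\leq e^{K(t)}\Vol_{g(\tau)}(\B_\tau)\leq C_n\sqrt\e\,\Vol(N,h).$$
As $\Vol(M,g(t))\geq a^{-n}\Vol(N,h)$, there is a point $x$ with $\nu_x(\B_\tau)\leq C_n\sqrt\e$. If $\e$ is small, Claim~\ref{claim:good} shows that $Z$ is non-empty.

Now suppose that $\N(x,t)>-1$, and let $p=\Phi_t(x)$. By Proposition~\ref{prop:Bamler}(b), $\nu_x\leq C_nt^{-n/2}\vol_{g(\tau)}$. For $L>0$, we split $\B_\tau$ according to whether $|\Phi_\tau-p|>L\sqrt t$ or not. Then \eqref{eqn:second} and \eqref{eqn:bad} give
$$\nu_x(\B_\tau)\leq A_nL^{-2}+C_ne^{L}\sqrt\e.$$
We choose first $L=L(n)$ and then $\e(n)$ so that the right side is at most $\b/2$. By Claim~\ref{claim:good}, $x\in Z$. Since $\eta_n<1$, this shows that $Z=\{x:\N(x,t)>-1\}$, which is open. Hence $Z=M$.
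\end{proof}

By Proposition~\ref{prop:Bamler}(c), we obtain $|\Rm(g(t))|\leq C_nt^{-1}$ for all small $t$, which is (i). Proposition~\ref{prop:Bamler}(d) then gives
\begin{equation}\label{eqn:noncollapse}
\Vol_{g(t)}B_{g(t)}(x,r)\geq c_nr^n\quad\text{for }r\leq c_n\sqrt t.
\end{equation}

\begin{claim}\label{claim:diffeo}
If $\e\leq\e(n,\sigma)$ and $t$ is small, then $\Phi_t$ is a diffeomorphism which satisfies (ii).
\end{claim}

\begin{proof}[Proof of Claim]
Lemma~\ref{lma:heat}(iv) on $[\tau,t]$ gives $|\nabla^2U_t|\leq C_nt^{-1/2}$. So for small $t$ we have $|\nabla d\Phi_t|\leq C_nt^{-1/2}$, and $J_t$ is $C_nt^{-1/2}$-Lipschitz. Fix $x\in M$, and put $\gamma=1-a^{-n}J_t(x)\in[0,1]$ and $p=\Phi_t(x)$. On $B_{g(t)}(x,c_n\gamma\sqrt t)$ we have $1-a^{-n}J_t\geq\gamma/2$ and $\varphi_p\circ\Phi_t\geq e^{-2}$. By \eqref{eqn:excess}, \eqref{eqn:noncollapse} and Lemma~\ref{lma:excess},
$$c_n\gamma^{n+1}t^{n/2}\leq E(t)\leq C_n\e t^{n/2}.$$
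Thus $\gamma\leq C_n\e^{1/(n+1)}$. All singular values of $d\Phi_t(x)$ lie in $[a(1-\gamma),a]$. For small $\e$, it follows that $\Phi_t$ is a covering map. Being a homotopy equivalence, it is a diffeomorphism. The same bounds give $|(\Phi_t)_*g(t)-h|_h\leq\sigma$ if $\e$ and $t$ are small.

Let $\varphi$ be a coordinate function of $\R^m$, and let $\varphi_i$ be as in \eqref{eqn:McShane}. By (i) and Lemma~\ref{lma:heat}(iv), $|\partial_sP_{t_i,s}\varphi_i|\leq C_n(s-t_i)^{-1/2}$ for $s\in(t_i,t]$. Integrating in $s$ and letting $i\to\infty$, we get $|U_t-\psi|\leq C_n\sqrt t$. With \eqref{eqn:Phi}, this gives $d_h(\Phi_t,\psi)\leq C_n\sqrt t$ for small $t$.
\end{proof}

It remains to prove (iii). Write $\hat g_t=(\Phi_t)_*g(t)$. Its volume density with respect to $h$ is $\rho_t$, and $\rho_t\to\rho$ in $L^1$ by Lemma~\ref{lma:time-zero}. Any sequence of times tending to $0$ has a subsequence $s_j$ along which $\rho_{s_j}\to\rho$ almost everywhere. Let $p$ be a point where this convergence and \eqref{eqn:Kirchheim} both hold. By (ii), the sequence $\hat g_{s_j}(p)$ is bounded. Let $q$ be any of its limit points. By \eqref{eqn:sharp},
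$$\{v:q(v,v)\leq1\}\subset\{v:\|v\|_p\leq1\}.$$
These convex bodies have the same volume, since $\rho_{s_j}(p)\to\rho(p)$. So they are equal, and $q(v,v)=\|v\|_p^2$.

We conclude that $g_0(v,v):=\|v\|_p^2$ is a quadratic form for almost every $p$, and that $\hat g_{s_j}\to g_0$ almost everywhere. By dominated convergence, the convergence holds in $L^2$. As the original sequence was arbitrary and $g_0$ depends only on $d$, this proves (iii).
\end{proof}

\section{Uniqueness of admissible flows}\label{sec:unique}

We now restart the Ricci-DeTurck flow in the gauge of Theorem~\ref{thm:estimate} at a small time $s$, and let $s\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Take $\theta_n$ from Lemma~\ref{lma:L2} and $\sigma=\sigma(n,\theta_n)$ from Proposition~\ref{prop:Simon}. Let $\e_n=\e(n,\sigma)$ be given by Theorem~\ref{thm:estimate}. Identify $X$ with $(N,d)$ as in \eqref{eqn:bilip}. Let $\Phi_s$ and $\tilde\Phi_s$ be the diffeomorphisms associated with the two flows. Let $S$ be the time in Proposition~\ref{prop:Simon}, reduced so that $S\leq T/2$.

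For small $s$, let $G_s(t)$ and $\tilde G_s(t)$, $t\in[0,S]$, be the solutions of \eqref{eqn:RDF} starting from $(\Phi_s)_*g(s)$ and $(\tilde\Phi_s)_*\tilde g(s)$. By uniqueness of the Ricci flow from smooth data on closed manifolds,
$$G_s(t)=(\chi_{s,t})_*\,g(s+t),$$
where the diffeomorphisms $\chi_{s,t}:M\to N$ solve $\partial_t\chi_{s,t}=-V\circ\chi_{s,t}$ with $\chi_{s,0}=\Phi_s$. Since $|V|\leq C_n|\nabla G_s|\leq\Lambda t^{-1/2}$, Theorem~\ref{thm:estimate}(ii) gives
\begin{equation}\label{eqn:drift}
d_h(\chi_{s,t},\psi)\leq\Lambda(\sqrt s+\sqrt t).
\end{equation}
The same holds for the second flow, with diffeomorphisms $\tilde\chi_{s,t}$.

By Theorem~\ref{thm:estimate}(iii), both $G_s(0)$ and $\tilde G_s(0)$ converge in $L^2$ to the same metric $g_0$ as $s\to0$. Fix $t\in(0,S]$. Lemma~\ref{lma:L2} gives $\|G_s(t)-\tilde G_s(t)\|_{L^2}\to0$. By the gradient bound in Proposition~\ref{prop:Simon}, the difference tends to zero uniformly. So the bi-Lipschitz constants of the maps
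$$\tilde\chi_{s,t}^{-1}\circ\chi_{s,t}:(M,g(t))\to(\tilde M,\tilde g(t))$$
tend to $1$ as $s\to0$. A subsequence converges uniformly to an isometry $\Theta_t$ of metric spaces, which is a smooth Riemannian isometry by the Myers-Steenrod theorem. By uniqueness from time $t$, and by \eqref{eqn:drift},
$$\Theta_t^*\,\tilde g(t')=g(t')\quad\text{for all }t'\in[t,T],\qquad d_h(\tilde\psi\circ\Theta_t,\psi)\leq2\Lambda\sqrt t.$$
As $t\to0$, the maps $\Theta_t$ therefore converge uniformly to $\Theta=\tilde\psi^{-1}\circ\psi$. Hence $\Theta$ is an isometry from $(M,d_{g(t')})$ to $(\tilde M,d_{\tilde g(t')})$ for every $t'\in(0,T]$. A second application of the Myers-Steenrod theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Ricci}]
Conditions (A) and (C) are clear. If $\Ric\geq-k$, then $d_{g(t)}\leq e^{k(t-s)}d_{g(s)}$ for $s<t$, and so $d_{g(t)}\leq e^{kt}d$. Therefore $\Vol(M,g(t))\leq e^{nkt}\mathcal H^n_d(M)$, which gives (B). Both flows are admissible via the identity, and Theorem~\ref{thm:unique} applies.
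\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
(a) The space $X$ is an Alexandrov space in which every point is $(n,\delta)$-strained for every $\delta>0$. By compactness, for each $\delta$ the strainers can be chosen with lengths bounded away from zero. By \cite[Theorem 9.8]{BGP}, $X$ is then bi-Lipschitz to the approximating manifolds of large index, with constants tending to $1$. After rescaling the metric of one of them, we see that $X$ is $\e_n$-smooth. So Theorem~\ref{thm:unique} applies.

Under a lower bound on the complex sectional curvature, \cite{SimonTopping,Lai} provide a Ricci flow on a manifold homeomorphic to $X$, with Ricci curvature bounded from below, whose distances converge uniformly to that of $X$. It is admissible by the proof of Corollary~\ref{cor:Ricci}.

(b) The smooth solution $\tilde g(t)$ with $\tilde g(0)=g_0$ is admissible via the identity. By Theorem~\ref{thm:unique} with $h=g_0$, we have $g(t)=\tilde g(t)$ for all small $t>0$.
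\end{proof}

\end{document}
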